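\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\scr}{\operatorname{script}}
\newcommand{\cmd}[1]{\mathsf{#1}}
\newcommand{\vect}[1]{\langle #1\rangle}

\title{On the Borel Ranks of\\ Non-Ambiguous Infinitary Rational Relations}
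\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that, for every recursive ordinal $\xi\geq 1$, non-ambiguous B\"uchi transducers recognize $\bS^0_\xi$-complete and $\bP^0_\xi$-complete relations. The same holds for non-ambiguous B\"uchi pushdown automata. The Borel ranks attained in either class are therefore exactly the non-zero recursive ordinals. This answers the part of a question of Finkel \cite{survey} that concerns Borel ranks.
\end{abstract}

\section{Introduction}

Automata on infinite words go back to B\"uchi's decision procedure for the monadic theory of the successor \cite{bu62}. Gire and Nivat \cite{gn} studied such automata with two heads, moving independently on two infinite words. The sets of pairs recognized in this way are the infinitary rational relations. Giving the automaton a stack instead of a second head leads to the context-free $\om$-languages.

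Answering a question of Simonnet, Finkel showed that an infinitary rational relation can be $\bS^1_1$-complete \cite{fin03}. He later proved that both classes have the same Borel ranks and Wadge degrees as the effective analytic sets \cite{fin06a,fin06b,fin08}. These results depend on non-determinism: a deterministic automaton of either kind only accepts a Boolean combination of $\bS^0_2$-sets.

Between the two lie the \emph{non-ambiguous} automata, which have at most one successful computation on each input. Finkel and Simonnet proved that they accept only Borel sets, and that this remains true if countably many successful computations are allowed \cite{fs}. Finkel added that the Borel rank is then a recursive ordinal \cite{fin14}. In the other direction, there are non-ambiguous context-free $\om$-languages of every finite rank, and Finkel asked for the Borel ranks and the Wadge degrees that occur with a given degree of ambiguity \cite[Section 8.2]{survey}. We know of no earlier non-ambiguous example of infinite rank in either class. Neighbouring models suggest opposite answers. Non-ambiguous Turing machines accept all $\Delta^1_1$-sets \cite{fin14}. Non-ambiguous Petri nets accept only $\bD^0_3$-sets, although non-deterministic ones reach the Wadge degrees of Turing machines \cite{fsk}.

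We show that the upper bound is exact: every non-zero recursive ordinal is the Borel rank of a non-ambiguous infinitary rational relation, and of a non-ambiguous context-free $\om$-language.

The difficulty is that one run cannot both simulate a machine and check that its input is a correct code. The simulations in \cite{fin06a,fin06b} add all incorrect codes to the language, whereas we must remain non-ambiguous on them. In our automata no single run checks the code, but \emph{any two distinct runs together check enough of it}. The part of the input lying between the two runs holds the memory of a counter machine, and their distance determines which nodes of the binary tree they are visiting.

The alternating arrangement of blocks comes from \cite{fin03}, and the coding of counters by prime exponents from Minsky \cite{min}. Checking a computation by the conjunction of two weak tests is a classical idea \cite{har}. Our use of a set with distinct differences, to detect a common additive error, is akin to the codes of \cite{amd}.

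Section 2 presents the automata. Section 3 recalls Borel and effective Borel sets and prepares the complete sets to be simulated. Section 4 contains the main result and its proof.

\section{Infinitary rational relations and ambiguity}

We write $\Sigma^\star$ and $\Sigma^\om$ for the sets of finite and infinite words over $\Sigma$, and $\lambda$ for the empty word. The $i$-th letter of a word $w$ is $w(i)$, and its prefix of length $n$ is $w[n]$. If $w$ is finite, $|w|$ is its length; if it is also non-empty, $w^-$ is $w$ without its last letter. We put $2^\om=\{0,1\}^\om$.

\begin{definition}
A \emph{B\"uchi transducer} over finite alphabets $\Sigma_1,\Sigma_2$ has a finite set of states, an initial state $q_0$, a set of accepting states, and finitely many transitions $(q,u,v,q')$ with $u\in\Sigma_1^\star$ and $v\in\Sigma_2^\star$. A \emph{successful computation} on $(\sigma_1,\sigma_2)\in\Sigma_1^\om\times\Sigma_2^\om$ is a sequence of transitions $(q_{i-1},u_i,v_i,q_i)_{i\geq1}$ such that $\sigma_1=u_1u_2\cdots$, $\sigma_2=v_1v_2\cdots$, and infinitely many $q_i$ are accepting. The pairs with a successful computation form an \emph{infinitary rational relation}.
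\end{definition}

A \emph{B\"uchi pushdown automaton} is an ordinary pushdown automaton, with $\lambda$-transitions allowed, working on an infinite word. A computation is successful if it reads the whole word and visits accepting states infinitely often. The accepted sets are the \emph{context-free $\om$-languages}.

\begin{definition}
An automaton of either kind is \emph{non-ambiguous} if every input has at most one successful computation. A relation or language is non-ambiguous if some non-ambiguous automaton accepts it.
\end{definition}

\section{Borel sets and effective Borel sets}

We refer to \cite{kec,mos} for descriptive set theory. The spaces $\Sigma^\om$ and $\Sigma_1^\om\times\Sigma_2^\om$ carry the product topology. In a separable metrizable space, $\bS^0_1$ is the class of open sets and $\bP^0_\xi$ is the class of complements of $\bS^0_\xi$-sets. For $\xi>1$, the $\bS^0_\xi$-sets are the countable unions of sets in $\bigcup_{\eta<\xi}\bP^0_\eta$. We put $\bD^0_\xi=\bS^0_\xi\cap\bP^0_\xi$. The \emph{rank} of a Borel set is the least $\xi$ such that it belongs to $\bS^0_\xi\cup\bP^0_\xi$.

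Let $\bG$ be $\bS^0_\xi$ or $\bP^0_\xi$. A set in $\bG$ is \emph{$\bG$-complete} if every $\bG$-subset of $2^\om$ is its inverse image under a continuous map. Such a set has rank $\xi$.

Lightface symbols such as $\Pi^0_2$ and $\Delta^1_1$ denote the effective classes, and $\ck$ is the first non-recursive ordinal. We use the following upper bound.

\begin{theorem}[\cite{fs,fin14}]\label{upper}
If a B\"uchi transducer or a B\"uchi pushdown automaton has at most countably many successful computations on each input, then it accepts a Borel set of rank smaller than $\ck$.
\end{theorem}

\begin{definition}
A \emph{witness relation} is a $\Pi^0_2$-set $W\subseteq 2^\om\times2^\om$ such that each $\alpha$ has at most one $\beta$ with $(\alpha,\beta)\in W$. Its projection on the first coordinate is $\dom(W)$.

We call $W$ \emph{$\bG$-stable} if, for every separable metrizable space $X$, every continuous $\varphi:X\to2^\om$ and every closed $K\subseteq X\times2^\om$, the set
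\[
\{z\in X \mid \exists\beta\ \ (\varphi(z),\beta)\in W \text{ and } (z,\beta)\in K\}
\]
is a $\bG$-subset of $X$.
\end{definition}

Every $\Delta^1_1$-subset of $2^\om$ is the domain of a witness relation, because it is an injective recursive image of a $\Pi^0_1$-subset of the Baire space \cite[Chapter 4]{mos}. Stability will serve to bound the complexity of our automata on incorrect codes. The next lemma is related to the effective version of Kuratowski's theorem used in \cite{fl}.

\begin{lemma}\label{stable}
Let $3\leq\xi<\ck$ and let $\bG$ be $\bS^0_\xi$ or $\bP^0_\xi$. There is a $\bG$-stable witness relation whose domain is $\bG$-complete.
\end{lemma}

\begin{proof}
Using a recursive well-ordering of type $\xi+1$, build a recursive tree $T\subseteq\N^\star$ labelled by ordinals, as follows. The root has label $\xi$. A node with label $0$ is a leaf. A node $t$ with label $\eta>0$ has children $tk$ for all $k\in\N$; their labels are smaller than $\eta$, and each ordinal smaller than $\eta$ occurs infinitely often among them.

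Identify $2^\om$ recursively with $2^T$. For $\alpha\in2^T$, let $\val_\alpha$ be the unique $\beta\in2^T$ satisfying
\begin{equation}\label{eval}
\beta(t)=\alpha(t)\ \text{ at leaves},\qquad
\beta(t)=1\iff\forall k\ \beta(tk)=0\ \text{ at other nodes}.
\end{equation}
These equations are $\Pi^0_2$-conditions on $(\alpha,\beta)$, uniformly in $t$. Put $A_t=\{\alpha\mid\val_\alpha(t)=1\}$, and let $\bP^0_0$ denote the clopen sets.

If $t$ has label $\eta$, then $A_t\in\bP^0_\eta$, and every $\bP^0_\eta$-subset of $2^\om$ reduces continuously to $A_t$. This follows by induction. For the step, write the complement of the given set as $\bigcup_kB_k$, with $B_k$ in the class corresponding to the label of $tk$, and combine the reductions of the $B_k$ to the $A_{tk}$; they concern disjoint sets of leaves. Thus $A_\lambda$ is $\bP^0_\xi$-complete.

We use one observation twice. If each coordinate of $b:X\to2^T$ is the characteristic function of a $\bD^0_\eta$-set, where $\eta\geq1$, and $K$ is closed, then $\{z\mid(z,b(z))\in K\}$ is $\bP^0_\eta$. Indeed, the complement of $K$ is a countable union of basic open rectangles.

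For $\bG=\bP^0_\xi$, let $W$ consist of the pairs satisfying \eqref{eval} and $\beta(\lambda)=1$. Its domain is $A_\lambda$. Let $b(z)$ be $\val_{\varphi(z)}$ with the value at the root replaced by $1$. The set in the definition of stability is $\varphi^{-1}(A_\lambda)\cap\{z\mid(z,b(z))\in K\}$, which is $\bP^0_\xi$ by the observation.

For $\bG=\bS^0_\xi$, let $(\alpha,\beta)\in W$ if exactly one child $k$ of the root has $\beta(k)=1$, if \eqref{eval} holds throughout the subtrees rooted at the children $0,\ldots,k$, and if $\beta$ vanishes elsewhere. This is a $\Pi^0_2$-condition. It forces $k$ to be the least integer with $\alpha\in A_k$. Hence $W$ is a witness relation, with domain $2^\om\setminus A_\lambda$.

Fix $k$, and choose $\eta$ with $1\leq\eta<\xi$ bounding the labels of the children $0,\ldots,k$. Let $b_k(z)$ equal $1$ at the node $k$, equal $\val_{\varphi(z)}$ at the proper descendants of these children, and vanish elsewhere. Then $\{z\mid(z,b_k(z))\in K\}$ is $\bP^0_\eta$. Its intersection with $\varphi^{-1}(A_k\setminus\bigcup_{i<k}A_i)$ is $\bS^0_\xi$. The set in the definition of stability is the union of these intersections over $k$.
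\end{proof}

\section{Non-ambiguous relations of every recursive rank}

Our main result is the following.

\begin{theorem}\label{main}
For every ordinal $\xi$ with $1\leq\xi<\ck$, there exist $\bS^0_\xi$-complete and $\bP^0_\xi$-complete non-ambiguous infinitary rational relations. There also exist $\bS^0_\xi$-complete and $\bP^0_\xi$-complete non-ambiguous context-free $\om$-languages.
\end{theorem}

Together with Theorem \ref{upper}, it determines the ranks.

\begin{corollary}
The Borel ranks of non-ambiguous infinitary rational relations are exactly the non-zero recursive ordinals. The same holds for non-ambiguous context-free $\om$-languages. It also holds, in both cases, if one allows at most $k$ successful computations per input for a fixed $k\geq1$, or finitely many, or countably many.
\end{corollary}

For $\xi\leq2$, the languages $0^\star1\{0,1\}^\om$, $\{0^\om\}$, $\{0,1\}^\star0^\om$ and $(0^\star1)^\om$ are complete for the four classes. Three are accepted by deterministic B\"uchi automata, and $\{0,1\}^\star0^\om$ by an automaton which guesses the last $1$, if there is one. Their products with $2^\om$ give the relations. For $\xi\geq3$, Theorem \ref{main} follows from Lemma \ref{stable} and the next proposition.

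\begin{proposition}\label{simul}
Let $W$ be a witness relation. There are a non-ambiguous B\"uchi transducer and a non-ambiguous B\"uchi pushdown automaton such that the set $R$ accepted by either of them has these properties.
\begin{enumerate}
\item[(i)] $\dom(W)=h^{-1}(R)$ for a computable, hence continuous, map $h$.
\item[(ii)] If $\bG$ is $\bS^0_\xi$ or $\bP^0_\xi$ with $\xi\geq3$, and $W$ is $\bG$-stable, then $R\in\bG$.
\end{enumerate}
\end{proposition}

We now prove the proposition, treating the two automata together. There is a recursive set $\Theta$ of pairs of binary words such that
\begin{equation}\label{theta}
(\alpha,\beta)\in W\iff(\alpha[n],\beta[n])\in\Theta\ \text{ for infinitely many }n.
\end{equation}
To see this, write $W=\bigcap_{i\geq1}U_i$ with the $U_i$ uniformly effectively open. To a pair of words of length $n$, attach the largest $k\leq n$ such that $n$ steps of enumeration place its cylinder inside $U_1,\ldots,U_k$. Let $\Theta$ contain the pairs at which this number increases.

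On a correct code of $\alpha$, each run will follow a branch $\beta$ of the binary tree. It remembers its current node by an integer, the \emph{name} of the node, which is stored as a position in a block of the input. To pass to a child, it multiplies its position by a power of $3$, adds an integer, and divides by a power of $2$. The input dictates these operations.

\subsection*{Names and scripts}

\begin{lemma}\label{names}
One can compute from $n$ integers $Q_n=2^{l_n}$, $M_n=3^{k_n}$ and $H_n$, and a map $\nu_n:\{0,1\}^n\to\{0,\ldots,H_n-1\}$, with $\nu_0(\lambda)=0$ and the following properties.
\begin{enumerate}
\item[(N1)] $Q_n\geq2H_n+M_{n-1}$, where $M_{-1}=0$.
\item[(N2)] $\nu_n$ is injective. If $\nu_n(s)-\nu_n(s')=\nu_n(t)-\nu_n(t')\neq0$,then $s=t$ and $s'=t'$.
\item[(N3)] The numbers $u(v)=Q_n\nu_{n+1}(v)-M_n\nu_n(v^-)$, for $v\in\{0,1\}^{n+1}$, are pairwise distinct and lie between $1$ and $M_n-1$.
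\end{enumerate}
\end{lemma}

\begin{proof}
Start with $H_0=1$. Given $\nu_n$ and $H_n$, choose $Q_n$ to satisfy (N1). Put $J=2^{2^{n+1}+1}$ and choose $M_n>Q_nJ$. Number the words $v$ of length $n+1$ by integers $i(v)$ from $0$ to $2^{n+1}-1$. Let $\nu_{n+1}(v)$ be the least integer congruent to $2^{i(v)}$ modulo $J$ for which $u(v)>0$. Then $u(v)\leq Q_nJ<M_n$. Take $H_{n+1}$ above all these names.

The differences $2^{i(s)}-2^{i(s')}$ have absolute value less than $J/2$, and a non-zero difference of two powers of $2$ determines both powers. This gives (N2). Finally, $u(v)$ modulo $Q_n$ determines $\nu_n(v^-)$, since $M_n$ is odd and $H_n\leq Q_n$. So $u(v)$ determines $\nu_{n+1}(v)$, and hence $v$.
\end{proof}

There are six \emph{external commands}: $\cmd{triple}$, $\cmd{halve}$, $\cmd{end}$, and the three \emph{slips} $\cmd{slip}$, $\cmd{slip}_0$, $\cmd{slip}_1$. For a binary word $w$ of length $n$, put
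\[
\scr(w)=\cmd{triple}^{k_n}\ s_1s_2\cdots s_{M_n-1}\ \cmd{halve}^{l_n}\ \cmd{end}.
\]
Here, for $v\in\{0,1\}^{n+1}$, the command $s_{u(v)}$ is $\cmd{slip}_1$ if $(w,v^-)\in\Theta$, and $\cmd{slip}_0$ otherwise. Every other $s_i$ is $\cmd{slip}$. The map $\scr$ is recursive.

\subsection*{A counter machine issuing the scripts}

A \emph{counter machine} with $r$ counters is here a finite directed graph with a start vertex. Each edge is labelled by an external command or by a \emph{counter command} $\cmd{inc}_i$, $\cmd{dec}_i$ or $\cmd{zero}_i$, with $1\leq i\leq r$. A path is \emph{valid from} $c\in\N^r$ if, when its commands are executed from the counter values $c$, no counter becomes negative and counter $i$ is zero at each $\cmd{zero}_i$. External commands leave the counters unchanged.

The edges entering the start vertex will be exactly those labelled $\cmd{end}$. A \emph{stage} is a path from the start vertex to the first return to it; it need not be valid. Fix a recursive bijection from $\{0,1\}^\star$ to $\N$, and let $\vect w\in\N^r$ consist of the number of $w$ followed by zeros.

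There is a counter machine $\mathcal M$ with the following properties.
\begin{enumerate}
\item[(M1)] Exactly two stages are valid from $\vect w$. They lead to the values $\vect{w0}$ and $\vect{w1}$, and the external commands of each form $\scr(w)$.
\item[(M2)] If an initial part of a stage is valid from $c$ and contains an external command, then $c=\vect w$ for some $w$, and its external commands form a prefix of $\scr(w)$.
\item[(M3)] In every stage, each of the tests $\cmd{zero}_1,\ldots,\cmd{zero}_r$ occurs before the first external command, and again between any two consecutive external commands.
\end{enumerate}

Indeed, counter machines compute all recursive functions \cite{min}. The machine first tests counters $2,\ldots,r$ for zero. It then computes deterministically and issues $\scr(w)$, except for the last command. It chooses a bit $b$, sets the counters to $\vect{wb}$, and issues $\cmd{end}$. To obtain (M3), precede each external command by a routine which moves every counter into a spare counter and back. This routine tests all counters, including the spare one, and changes no value.

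\subsection*{The two automata}

A \emph{cell} is a positive integer $a$, written $0^a1$ in the input. Let $p_1,\ldots,p_r$ be distinct primes. The \emph{content} of a cell is the vector of exponents of these primes in it. A \emph{block} is a finite, possibly empty, sequence of cells. For a block $B$, the notations $|B|$ and $B(j)$ refer to cells.

A \emph{well-formed input} is a sequence of \emph{rounds} $(e_n,C_n,D_n)_{n\geq1}$, where $C_n$ and $D_n$ are blocks, the $e_n$ are edges of $\mathcal M$, and $e_1e_2\cdots$ is an infinite concatenation of stages. We number these stages from $0$, and let $D_0$ be empty. With a separator $A$, the transducer receives this input as the pair
\[
(e_1C_1A\,e_2C_2A\cdots,\ \ A\,D_1A\,D_2A\cdots),
\]
and the pushdown automaton receives the word $e_1C_1AD_1A\,e_2C_2AD_2A\cdots$. In both cases the well-formed inputs form a $\bP^0_2$-set $G$. Any information about the first $J$ stages, for fixed $J$, is locally constant on $G$.

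For a command $\kappa$, we say that a block $P$ \emph{$\kappa$-matches} a block $S$ under the following conditions.
\[
\begin{array}{l|l}
\kappa&\text{condition}\\ \hline
\cmd{inc}_i&|P|=|S|\text{ and }P(j)=p_iS(j)\text{ for all }j\leq|S|\\
\cmd{dec}_i&|P|=|S|\text{ and }p_iP(j)=S(j)\text{ for all }j\leq|S|\\
\cmd{zero}_i&P=S\text{ and }p_i\text{ divides no cell of }S\\
\cmd{triple}&|P|=3|S|\text{ and }P(3j-2)=S(j)\text{ for all }j\leq|S|\\
\cmd{halve}&|S|=2|P|\text{ and }P(j)=S(2j-1)\text{ for all }j\leq|P|\\
\text{a slip, or }\cmd{end}&P=S
\end{array}
\]
Let $S^\circ$ denote $S$ in the case of the transducer, and $S$ with its cells in reverse order in the case of the pushdown automaton.

A \emph{run} on a well-formed input places a cut in each block. The cells after the cut form its \emph{tail} in that block. The run is at each moment \emph{active} or \emph{passive}, and it starts active. Let $\kappa$ be the label of $e_n$, and let $S$ be the tail in $D_{n-1}$. In round $n$ the run does the following, and stops if some requirement fails.
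\begin{enumerate}
\item[(R1)] A prefix $P$ of $C_n$ must $\kappa$-match $S^\circ$. Put $\varepsilon=1$ if $\kappa$ is a slip and the run is active, and $\varepsilon=0$ otherwise. The run cuts $C_n$ after $|P|+\varepsilon$ cells, which must exist.
\item[(R2)] If $T$ is its tail in $C_n$, then $T^\circ$ must be a prefix of $D_n$. The run cuts $D_n$ after this prefix.
\item[(R3)] If $\kappa$ is $\cmd{slip}_0$ or $\cmd{slip}_1$ and the run is active, it may \emph{exit}, that is, become passive. An exit at $\cmd{slip}_1$ is \emph{marked}. If $\kappa=\cmd{end}$, the run must be passive, and it becomes active again.
\end{enumerate}
A run thus exits exactly once in each stage that it completes, and it is determined by its exits. It is \emph{accepting} if it is infinite and has infinitely many marked exits.

\begin{lemma}\label{implement}
There are a B\"uchi transducer and a B\"uchi pushdown automaton which accept only well-formed inputs, and whose successful computations on such an input correspond bijectively to the accepting runs.
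\end{lemma}

\begin{proof}
At the beginning of round $n$, the first head of the transducer is on $e_n$ and the second is at the cut of $D_{n-1}$. After reading $e_n$, it reads the rest of $D_{n-1}$ against the beginning of $C_n$, cell by cell, and then skips $\varepsilon$ cells of $C_n$. Next it reads the rest of $C_n$ against the beginning of $D_n$. Each comparison tests a fixed ratio between two unary numbers, or a residue modulo $p_i$, so finitely many states suffice.

The pushdown automaton begins the round with the tail of $D_{n-1}$ on its stack. After reading $e_n$, it pops this tail against the beginning of $C_n$, skips $\varepsilon$ cells, and pushes the rest of $C_n$. It pops these cells against the beginning of $D_n$, and pushes the rest of $D_n$.

Both automata check the syntax as they read, including that the $e_n$ form a path from the start vertex. Both are deterministic apart from the choice in (R3), and enter an accepting state exactly at marked exits. A successful computation passes through infinitely many stages, so it reads the whole input and verifies that it is well formed.
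\end{proof}

Let $R$ be the set accepted by either automaton. The \emph{position} $x_n$ of a run after round $n$ is the length of its tail in $D_n$. Rules (R1) and (R2) give
\begin{equation}\label{round}
x_n=m\,x_{n-1}+\varepsilon+\bigl(|D_n|-|C_n|\bigr),
\end{equation}
where $m$ is $3$ for $\cmd{triple}$, $1/2$ for $\cmd{halve}$, and $1$ otherwise. The last term is the same for all runs.

Suppose that the external commands of a stage form $\scr(w)$, with $|w|=n$. A run completing this stage exits at the slip numbered $u(v)$, for a unique $v\in\{0,1\}^{n+1}$. We say that it \emph{chooses} $v$. The exit is marked exactly when $(w,v^-)\in\Theta$. By \eqref{round}, the stage changes the position according to
\begin{equation}\label{stage}
x\longmapsto\frac{M_nx+u(v)}{Q_n}+\tau,
\end{equation}
where the rational number $\tau$ depends on the input but not on the run.

\subsection*{Correct codes}

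For $\alpha\in2^\om$, define $h(\alpha)$ as follows. Its stage number $n$ is the valid stage leading from $\vect{\alpha[n]}$ to $\vect{\alpha[n+1]}$. If $(c_1,\ldots,c_r)$ are the counter values after the edge $e_t$, then $C_t$ and $D_t$ both consist of $4^t$ copies of the cell $p_1^{c_1}\cdots p_r^{c_r}$. The map $h$ is computable.

On this input every comparison of cells succeeds. The blocks are long enough, since $3\cdot4^{t-1}+1\leq4^t$, and $\tau=0$ in every stage. A run can therefore stop only by failing to exit, or by having an odd position at a command $\cmd{halve}$.

Suppose that a run begins stage $n$ at position $\nu_n(s)$ and exits at the slip numbered $u(v)$. After the slips its position is
\[
M_n\bigl(\nu_n(s)-\nu_n(v^-)\bigr)+Q_n\nu_{n+1}(v).
\]
This is divisible by $Q_n$ exactly when $v^-=s$, and the run then ends the stage at position $\nu_{n+1}(v)$. The initial position is $0=\nu_0(\lambda)$. Hence the infinite runs on $h(\alpha)$ correspond to the words $\beta\in2^\om$, with the run for $\beta$ choosing $\beta[n+1]$ in stage $n$. By \eqref{theta}, this run is accepting exactly when $(\alpha,\beta)\in W$. This proves (i).

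\subsection*{What two runs verify}

We now consider an arbitrary well-formed input. The \emph{gap} of two runs in a block is the sequence of cells between their cuts. Its length in $D_n$ is the distance between their positions.

\begin{lemma}\label{gap}
Let two runs complete round $n$, whose command is $\kappa$. Let $Z$ and $Z'$ be their gaps in $D_{n-1}$ and $D_n$, and assume that $Z$ is non-empty.
\begin{enumerate}
\item[(a)] If $\kappa$ is a counter command, some permutation of $Z'$ $\kappa$-matches $Z$.
\item[(b)] If $\kappa$ is external, and $|Z|\geq2$ in case it is a slip, then some cell of $Z'$ equals a cell of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[B]$ for the multiset of cells of a block $B$. The two tails in $D_{n-1}$ are $S=ZS'$ and $S'$. The prefixes of $C_n$ matching them in (R1) have the form $P=P'Y$ and $P'$.

Suppose first that $\kappa$ is neither $\cmd{triple}$ nor $\cmd{halve}$. Then $[P]$ and $[P']$ are the images of $[S]$ and $[S']$ under multiplication by the same number. Subtracting multisets shows that $[Y]$ is the image of $[Z]$. The cells of $Z$ pass any divisibility test required by $\kappa$, since they belong to $S$.

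If $\kappa=\cmd{triple}$, perform the same subtraction on the cells of $C_n$ whose places are congruent to $1$ modulo $3$. It shows that every cell of $Z$ occurs in $Y$.

If $\kappa=\cmd{halve}$, then $S$, $S'$ and $Z$ have even length. The cells at odd places of $S^\circ$ are therefore those at odd places of $S'^\circ$ together with those at odd places of $Z^\circ$. So $[Y]$ is a non-empty submultiset of $[Z]$.

The gap in $C_n$ is $Y$, except that a slip may remove its first cell and may append one cell. Under the hypothesis of (b), the second cell of $Y$ remains in that case. Finally, subtraction of multisets in (R2) shows that $Z'$ is a permutation of the gap in $C_n$.
\end{proof}

Let $E_j$ be the set of well-formed inputs having two infinite runs which differ in some stage of number less than $j$. These sets increase with $j$, and $E_0=\emptyset$.

\begin{lemma}\label{verify}
Let two infinite runs witness that $\sigma\in E_j$. There are $\alpha\in2^\om$ and $n_0\in\N$ such that, for every $n\geq n_0$, stage number $j+n-n_0$ is valid from $\vect{\alpha[n]}$, and the two runs begin it at different positions. The word $\alpha[n]$ is determined by that stage alone.
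\end{lemma}

\begin{proof}
Consider the first stage in which the runs differ. They begin it at the same position, and one exits later than the other. In each round its value of $\varepsilon$ is at least that of the other run, and in some round it is larger. By \eqref{round}, the runs end this stage at different positions.

Now consider any stage which they begin with a non-empty gap. Choose a cell of the gap, and let $c$ be its content. We prove, by induction on the rounds of the stage, that
\begin{quote}
the part of the stage read so far is valid from $c$, and some cell of the gap has the current counter values as its content.
\end{quote}
A counter command preserves this assertion by Lemma \ref{gap}(a).

Suppose that the next command is external. We claim that \emph{all} cells of the gap now have the current values as their content. Since the previous external command, or since the beginning of the stage if there is none, only counter commands have occurred. By (M3), they include a test $\cmd{zero}_i$ for each $i$. By Lemma \ref{gap}(a), every cell of the present gap comes from a cell which passed that test. Its exponent of $p_i$ is thus the number of commands $\cmd{inc}_i$ minus the number of commands $\cmd{dec}_i$ since the test. This is the current value of counter $i$, and the claim follows.

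Lemma \ref{gap}(b) now completes the induction, provided that the gap has at least two cells when the command is a slip. To check this, note that the path including the slip is valid from $c$. By (M2), $c=\vect w$ for some $w$, and the external commands so far form a prefix of $\scr(w)$. Put $n=|w|$. The present slip is preceded in the stage by $k_n$ commands $\cmd{triple}$, then at most $M_n-2$ slips, and no other external command. By \eqref{round}, the distance between the runs is at least $M_n-(M_n-2)=2$.

The whole stage is therefore valid from some $\vect w$. By (M1), the gap at its end contains a cell of content $\vect{wb}$, for a bit $b$. Choosing this cell for the next stage and continuing, we obtain $\alpha$.

Finally, the stage determines $w$. The initial value of counter $1$ is the number of commands $\cmd{dec}_1$ minus the number of commands $\cmd{inc}_1$ before the first test $\cmd{zero}_1$.
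\end{proof}

In particular, $\alpha$ and $n_0$ do not depend on the two runs, and they are continuous functions of $\sigma\in E_j$. We call stage number $j+n-n_0$ the stage \emph{of level $n$}. Its external commands form $\scr(\alpha[n])$.

The block lengths have not been verified, so the translations $\tau$ in \eqref{stage} remain arbitrary. The next lemma shows that they eventually do no harm.

\begin{lemma}\label{follow}
Let $\sigma\in E_j$, and let $N$ be the length of the last block $D_t$ before stage $j$. For every infinite run on $\sigma$ there is $\beta\in2^\om$ such that the run chooses $\beta[n+1]$ at every level $n\geq n_0+N$. Two runs witnessing $\sigma\in E_j$ give different words $\beta$.
\end{lemma}

\begin{proof}
Take any two infinite runs. For $n\geq n_0$, let $v_n$ and $v'_n$ be their choices at level $n$, and let $d_n$ be the difference of their positions at the beginning of that level. Put
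\[
g_n=\nu_n(v_n^-)-\nu_n({v'_n}^-),\qquad
f_{n+1}=\nu_{n+1}(v_n)-\nu_{n+1}(v'_n).
\]
By \eqref{stage} and the definition of $u$,
\[
Q_nd_{n+1}=M_n(d_n-g_n)+Q_nf_{n+1}.
\]
Since $M_n$ and $Q_n$ are coprime, there is an integer $z_n$ with
\begin{equation}\label{error}
d_n=g_n+Q_nz_n,\qquad d_{n+1}=f_{n+1}+M_nz_n.
\end{equation}
Comparing the two resulting expressions for $d_{n+1}$ gives
\[
Q_{n+1}|z_{n+1}|<M_n|z_n|+2H_{n+1}.
\]
By (N1), $z_n=0$ implies $z_{n+1}=0$, and $z_n\neq0$ implies $|z_{n+1}|<|z_n|$. Moreover $|d_{n_0}|\leq N$ and $|g_{n_0}|<Q_{n_0}$, so $|z_{n_0}|\leq N$. Hence $z_n=0$ for all $n\geq n_0+N$.

For these $n$, equation \eqref{error} gives $d_{n+1}=f_{n+1}=g_{n+1}$. If $d_{n+1}\neq0$, then (N2) yields
\[
v_n=v_{n+1}^-\qquad\text{and}\qquad v_n\neq v'_n.
\]

Now fix two runs witnessing $\sigma\in E_j$. By Lemma \ref{verify}, their positions differ at the beginning of every level. So at each level, an arbitrary infinite run has a position different from that of at least one of them. Applying the preceding conclusion to that pair, we find that its choices satisfy $v_n=v_{n+1}^-$ for all $n\geq n_0+N$. They are therefore the prefixes of one word $\beta$. For the two fixed runs we also have $v_n\neq v'_n$, so their words differ.
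\end{proof}

By \eqref{theta}, an infinite run on $\sigma\in E_j$ is accepting exactly when its word $\beta$ satisfies $(\alpha,\beta)\in W$. Suppose that some input had two distinct accepting runs. They would witness its membership in some $E_j$, and Lemma \ref{follow} would give $\beta\neq\beta'$ with $(\alpha,\beta),(\alpha,\beta')\in W$. This is impossible. By Lemma \ref{implement}, \emph{both automata are non-ambiguous}.

\subsection*{The Borel class of the accepted set}

It remains to prove (ii). On a given well-formed input there are only finitely many runs through the first $J$ stages. By K\"onig's lemma, $\sigma\in E_j$ if and only if, for every $J\geq j$, there are two runs through the first $J$ stages which differ in the first $j$. Thus $E_j$ is closed in $G$.

The input space is therefore partitioned into countably many $\bD^0_3$-sets:
\[
\text{the complement of }G,\qquad
G\setminus\bigcup_jE_j,\qquad
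E_{j+1}\setminus E_j\quad(j\geq0).
\]
We show that $R$ is relatively in $\bG$ on each of them. It does not meet the first.

An input in $G\setminus\bigcup_jE_j$ has at most one infinite run. By K\"onig's lemma, it belongs to $R$ exactly when the following two conditions hold for every $J$:
\begin{itemize}
\item some run completes the first $J$ stages;
\item there is $J'$ such that every run through the first $J'$ stages has a marked exit in a stage of number at least $J$.
\end{itemize}
So $R$ is relatively $\bP^0_2$ on this set, and $\bP^0_2\subseteq\bG$.

On $E_j$, let $\varphi(\sigma)$ be the word $\alpha$ of Lemma \ref{verify}. The map $\varphi$ is continuous, and $n_0$ and $N$ are locally constant. Let $K\subseteq E_j\times2^\om$ consist of the pairs $(\sigma,\beta)$ such that some infinite run on $\sigma$ chooses $\beta[n+1]$ at all levels $n\geq n_0+N$. By K\"onig's lemma again, it suffices to require such a run through every finite number of stages. Hence $K$ is closed. Lemma \ref{follow} gives
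\[
R\cap E_j=\{\sigma\in E_j\mid\exists\beta\ \ (\varphi(\sigma),\beta)\in W\text{ and }(\sigma,\beta)\in K\}.
\]
This is a $\bG$-subset of $E_j$, because $W$ is $\bG$-stable.

Since $\xi\geq3$, every piece of the partition is $\bS^0_\xi$. If $\bG=\bS^0_\xi$, then $R$ is a countable union of $\bS^0_\xi$-sets. If $\bG=\bP^0_\xi$, the same is true of its complement. This completes the proof of Proposition \ref{simul}, and of Theorem \ref{main}. \qed

\begin{remark}
Part (i) of Proposition \ref{simul} does not use stability. Every $\Delta^1_1$-subset of $2^\om$ thus reduces, by a computable map, to a non-ambiguous infinitary rational relation and to a non-ambiguous context-free $\om$-language. Also, the examples of infinite rank are not arithmetical, since arithmetical sets have finite Borel rank.
\end{remark}

\begin{remark}
The question in \cite{survey} also concerns inherent ambiguity. Fix an integer $k\geq2$. There is an open context-free $\om$-language $E$ which can be accepted with at most $k$ successful computations per input, but not with at most $k-1$ \cite[Section 8.2]{survey}. Let $L$ be a non-ambiguous $\bG$-complete language of rank $\xi\geq2$, and let $a,b$ be new letters. Then $aL\cup bE$ is $\bG$-complete. It is inherently ambiguous of the same degree $k$, because an automaton for it gives an automaton for $E$ by simulating the initial letter $b$. So the ranks of context-free $\om$-languages of inherent ambiguity $k$ are again exactly the non-zero recursive ordinals.
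\end{remark}

\begin{remark}
We have not determined all the Wadge degrees of non-ambiguous relations or languages. On incorrect codes our automata can lose some of their runs, and can start afresh with another word $\alpha$. The classes $\bS^0_\xi$ and $\bP^0_\xi$ with $\xi\geq3$ absorb both effects, but an arbitrary Wadge class need not. We also leave open whether a non-ambiguous \emph{one-counter} B\"uchi automaton can accept a set of infinite Borel rank.
\end{remark}

\begin{thebibliography}{99}\footnotesize

\bibitem{bu62} J.~R. B\"uchi, On a decision method in restricted second order arithmetic, in \emph{Logic, Methodology and Philosophy of Science (Proc. 1960 Congress)}, Stanford University Press (1962), 1--11.

\bibitem{amd} R. Cramer, Y. Dodis, S. Fehr, C. Padr\'o and D. Wichs, Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors, in \emph{EUROCRYPT 2008}, LNCS 4965, 471--488.

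\bibitem{fin03} O. Finkel, On the topological complexity of infinitary rational relations, \emph{RAIRO Theor. Inform. Appl.} 37 (2003), 105--113.

\bibitem{fin06a} O. Finkel, Borel ranks and Wadge degrees of omega context free languages, \emph{Math. Structures Comput. Sci.} 16 (2006), 813--840.

\bibitem{fin06b} O. Finkel, On the accepting power of 2-tape B\"uchi automata, in \emph{STACS 2006}, LNCS 3884, 301--312.

\bibitem{fin08} O. Finkel, Wadge degrees of infinitary rational relations, \emph{Math. Comput. Sci.} 2 (2008), 85--102.

\bibitem{survey} O. Finkel, Topological complexity of context-free $\om$-languages: a survey, in \emph{Language, Culture, Computation}, LNCS 8001 (2014); arXiv:0806.1413.

\bibitem{fin14} O. Finkel, Ambiguity of $\om$-languages of Turing machines, \emph{Log. Methods Comput. Sci.} 10(3) (2014); arXiv:1209.5669.

\bibitem{fl} O. Finkel and D. Lecomte, Classical and effective descriptive complexities of $\om$-powers, \emph{Ann. Pure Appl. Logic} 160 (2009), 163--191.

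\bibitem{fs} O. Finkel and P. Simonnet, Topology and ambiguity in omega context free languages, \emph{Bull. Belg. Math. Soc.} 10 (2003), 707--722; arXiv:0801.0533.

\bibitem{fsk} O. Finkel and M. Skrzypczak, On the expressive power of non-deterministic and unambiguous Petri nets over infinite words, \emph{Fund. Inform.} 183 (2021), 243--291.

\bibitem{gn} F. Gire and M. Nivat, Relations rationnelles infinitaires, \emph{Calcolo} 21 (1984), 91--125.

\bibitem{har} J. Hartmanis, Context-free languages and Turing machine computations, \emph{Proc. Sympos. Appl. Math.} 19 (1967), 42--51.

\bibitem{kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer (1995).

\bibitem{min} M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall (1967).

\bibitem{mos} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society (2009).

\end{thebibliography}

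\end{document}
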